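\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}{\mathbf}
\newcommand{\X}{\mb X}\newcommand{\Y}{\mb Y}\newcommand{\Z}{\mb Z}
\newcommand{\W}{\mb W}\newcommand{\E}{\mb E}\newcommand{\F}{\mb F}
\newcommand{\G}{\mb G}\newcommand{\U}{\mb U}\newcommand{\V}{\mb V}
\newcommand{\M}{\mb M}\newcommand{\I}{\mb I}\newcommand{\bP}{\mb P}
\newcommand{\bQ}{\mb Q}\newcommand{\bR}{\mb R}
\newcommand{\e}{\mb e}\newcommand{\x}{\mb x}\newcommand{\y}{\mb y}
\newcommand{\rr}{{\mb r}}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}
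\newcommand{\cW}{\mathcal W}\newcommand{\Hr}{\mathcal H_{\rr}}
\newcommand{\Om}{\boldsymbol\Omega}\newcommand{\Ga}{\boldsymbol\Gamma}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\op}{{2\to2}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Unconditional Convergence and Sharp Measurement Bounds\\ for Tensor Iterative Hard Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rauhut, Schneider and Stojanac proved that tensor iterative hard thresholding (TIHT) recovers low rank tensors under a restricted isometry property, provided that every truncation along the way happens to be almost optimal. We prove global linear convergence of the same algorithm, in the HOSVD, tensor train and hierarchical Tucker formats, with no assumption on the iterates. For tensors of fixed order $d\ge3$, side length $n$ and HOSVD rank $r\le n^{1/(d-1)}$, one draw of $O(rn^{d/2})$ subgaussian measurements recovers all such tensors, from any starting point and whatever their condition number. This bound is sharp in both $r$ and $n$: with a small multiple of $rn^{d/2}$ Gaussian measurements the iterates stay near zero forever, although the restricted isometry property holds. Finally, we construct a nested measurement map for which a variant of TIHT recovers all tensors of HOSVD rank $r$, robustly and in polynomial time, from $O((nr+r^d)\log^{d+1}(2r))$ measurements. Up to the logarithm in $r$, this is optimal for any method.
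\end{abstract}

\section{Introduction and Motivation}

An $n\times n$ matrix of rank $r$ is determined by $O(nr)$ random linear measurements, and iterative hard thresholding finds it in polynomial time \cite{CP,JMD}. A single draw of the measurement map serves all matrices of rank $r$, regardless of their singular values. We ask how much of this survives for a tensor $\X\in\R^{n_1\times\cdots\times n_d}$ of low rank $\rr$, observed through $\y=\A(\X)+\e\in\R^m$ with $\A$ linear.

Rauhut, Schneider and Stojanac \cite{RSS} proposed the TIHT iteration
\begin{equation}\label{tiht}
\Y^j=\X^j+\mu_j\A^*\big(\y-\A(\X^j)\big),\qquad \X^{j+1}=\Hr(\Y^j).
\end{equation}
Here $\Hr$ truncates by successive SVDs in the higher order singular value decomposition (HOSVD), tensor train (TT) or hierarchical Tucker (HT) format. They showed that subgaussian maps have a tensor restricted isometry property (TRIP) once $m$ is about the number of degrees of freedom. Their convergence theorem \cite[Theorem 1]{RSS} needs the TRIP and, in addition,
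\begin{equation}\label{cond}
\|\Y^j-\X^{j+1}\|_F\le(1+\varepsilon)\|\Y^j-\X\|_F\quad\text{for all }j,
\end{equation}
with $\varepsilon$ of order $\|\A\|_{\op}^{-2}$. The truncation guarantees only a factor of order $\sqrt d$, and they left open when \eqref{cond} holds or can be dispensed with.

Later work on TIHT keeps an assumption of this type \cite{HINPR,SR}, or proves local convergence \cite{QZ}. For Gaussian measurements, the following global guarantees are available; we take $d$ fixed, $n_i=n$ and HOSVD rank $(r,\dots,r)$. A projected gradient method succeeds for $d=3$ with $m\asymp rn^2$ \cite{CRY}. Reshaping into a nearly square matrix needs $m\asymp r^{\lfloor d/2\rfloor}n^{\lceil d/2\rceil}$ \cite{MHWG}. Local methods with a spectral initialization reach the order $n^{d/2}$ \cite{HWZ,TMPTC,LZ}, but they treat one fixed $\X$, and $m$ grows with its condition number $\kappa$. For $d=3$ the leading terms are $rn^{3/2}\kappa^4$ in \cite{HWZ} and $r^{3/2}n^{3/2}\kappa^2$ in \cite{TMPTC}. Luo and Zhang \cite{LZ} also give evidence, through low-degree polynomials, that efficient algorithms need $n^{d/2}$ Gaussian measurements. (A bound linear in $n$ is stated in \cite{CMWX}; see Remark~\ref{rem:lower}(b).)

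Our first contribution is a convergence theorem for \eqref{tiht} whose hypotheses concern $\A$ alone (Theorem~\ref{thm:conv}). Besides the TRIP it uses a second-order condition, which we call the equipartition property and verify for subgaussian maps (Theorem~\ref{thm:sub}). For fixed $d\geq3$, $n_i=n$ and all ranks equal to $r$, it follows that with probability at least $1-e^{-n}$, TIHT converges linearly to \emph{every} tensor of rank at most $\rr$, provided that
\begin{align*}
m&\ge C_d\big(rn^{d/2}+r^{(d+1)/2}n^{(d-1)/2}\big)&&\text{for HOSVD},\\
m&\ge C_d\big(rn^{d/2}+r^2n^{(d-1)/2}\big)&&\text{for HT},\\
m&\ge C_d\,r^{3/2}n^{d/2}&&\text{for TT}.
\end{align*}
For the HOSVD with $r^{d-1}\le n$ this is $O(rn^{d/2})$. Compared with \cite{HWZ,TMPTC,LZ}, the condition number disappears and the guarantee becomes uniform in $\X$. Compared with \cite{CRY,MHWG}, the bound drops from $rn^2$ to $rn^{3/2}$ for $d=3$, and from $r^2n^2$ to $rn^2$ for $d=4$.

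The second contribution is a matching lower bound (Theorem~\ref{thm:lower}). In the same HOSVD setting, TIHT fails for Gaussian maps throughout the range $C_dnr\le m\le c_drn^{d/2}$. So the TRIP alone does not imply convergence, and $rn^{d/2}$ is the true order of the number of measurements that TIHT needs. No complexity conjecture is involved.

The third contribution shows that a different measurement map avoids this barrier (Theorem~\ref{thm:nested}). With a nested Gaussian map, a variant of TIHT recovers all tensors of HOSVD rank at most $\rr$, under arbitrary noise, from
\[
m\le C_d\,(nr+r^d)\log^{d+1}(2r)
\]
measurements. Sketches of comparable size are known to recover a tensor that is fixed in advance \cite{SGLTU,HINRS}, and there are algebraic schemes for noiseless recovery at low CP rank \cite{FS}. We know of no earlier efficient method that is uniform and robust with so few measurements.

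Section~\ref{sec:formats} describes the formats and their truncations. Section~\ref{sec:conv} contains the convergence theorem, and Section~\ref{sec:sub} treats subgaussian maps. The lower bound is in Section~\ref{sec:lower} and the nested construction in Section~\ref{sec:nested}.

\subsection{Notation}

Let $d\ge2$, $N=n_1\cdots n_d$, and $n_t=\prod_{i\in t}n_i$ for $t\subset[d]$. The matricization $\X^t$ has size $n_t\times N/n_t$. From now on $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_{\op}$ is the operator norm. Singular values are written $\sigma_1\ge\sigma_2\ge\cdots$. All projections are orthogonal. A projection $\bP$ on $\R^{n_t}$ acts on tensors through $(\cP\X)^t=\bP\X^t$, and the calligraphic letter denotes this action. We identify tensors with vectors in $\R^N$ when convenient.

\section{Tensor formats and truncation}\label{sec:formats}

The three formats can be handled together. A \emph{format} is a nonempty family $T$ of nonempty proper subsets of $[d]$, any two of which are nested or disjoint. Its size is $q=|T|\le2d-2$. Given $\rr=(r_t)_{t\in T}$ with $1\le r_t\le n_t$, a tensor has \emph{rank at most $k\rr$} if $\rank\X^t\le kr_t$ for all $t\in T$. This notion is subadditive. For the HOSVD, $T$ consists of the singletons. For TT it consists of the sets $\{1,\dots,k\}$ with $k<d$, and for HT of the non-root vertices of a binary dimension tree.

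The \emph{sons} of $t\in T\cup\{[d]\}$ are the maximal members of $T$ properly contained in $t$. Let $f_t$ be the product of the $n_i$ over those $i\in t$ that lie in no son. Put $p_t=f_t\prod_{s\text{ son of }t}r_s$ and $r_{[d]}=1$. \emph{Components} $\mb B_t\in\R^{p_t\times r_t}$ define recursively
\begin{equation}\label{param}
\U_t=\Big(\bigotimes_{s\text{ son of }t}\U_s\otimes\I_{f_t}\Big)\mb B_t\in\R^{n_t\times r_t}.
\end{equation}
Each $\U_t$ is multilinear in the components it involves. Two numbers govern our bounds:
\[
D(\rr)=\sum_{t\in T\cup\{[d]\}}p_tr_t,\qquad \rho=\max_{t\in T}\frac{r_tN}{n_t}.
\]
Note that $D(\rr)\ge\max\{q,\log N\}$ and $1\le\rho\le N$. If $n_i=n$ and $r_t=r$, then $\rho=rn^{d-1}$ in all three formats, and $D(\rr)$ is at most $r^d+dnr$ for HOSVD, $dnr^2$ for TT, and $dr^3+dnr$ for HT.

Let $S\subset T$ be nonempty and contain the sons of each of its members. For $t\in S$ let $\bP_t$ be a projection on $\R^{n_t}$ of rank at most $r_t$, and suppose that the range of $\cP_t$ lies in that of $\cP_s$ whenever $s\subset t$. Then the $\cP_t$ commute. We call the projection $\Pi=\prod_{t\in S}\cP_t$ \emph{admissible}.

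\begin{lemma}\label{lem:param}
\begin{itemize}
\item[(a)] The tensors of rank at most $\rr$ and norm at most one are exactly the $\U_{[d]}$ obtained from components with $\|\mb B_t\|_{\op}\le1$. The same holds with $k\rr$ in place of $\rr$.
\item[(b)] Given $S$ and such components, let $\V=\bigotimes_t\U_t\otimes\I$, where $t$ runs over the maximal members of $S$ and $\I$ acts on the remaining modes. Then $\|\V\|_{\op}\le1$ and $\rank\V\le\rho$. Every admissible projection has the form $\V\V^T$.
\item[(c)] An admissible $\Pi$ satisfies $\rank(\Pi\X)^t\le r_t$ for $t\in S$, and $\rank(\Pi\X)^t\le\rank\X^t$ for $t\in T\setminus S$. In particular it preserves the property of having rank at most $k\rr$, for every integer $k\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on norms and ranks are immediate from \eqref{param}. Given an admissible projection, let $\U_t$ consist of an orthonormal basis of the range of $\bP_t$, padded with zero columns. Let $\mb J_t$ be the bracket in \eqref{param}. The inclusion of ranges gives $\mb J_t\mb J_t^T\U_t=\U_t$, so we may take $\mb B_t=\mb J_t^T\U_t$. This proves (b). For (a), do the same with the column spaces of the $\X^t$ and with $\U_{[d]}=\X$.

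The first claim of (c) is clear. If $t\notin S$, then every $s\in S$ is contained in $t$ or disjoint from it. So $\cP_s$ multiplies the $t$-matricization by a matrix from the left or from the right.
\end{proof}

To define the truncation, list $T=\{t_1,\dots,t_q\}$ and fix integers $0\le\pi(k)<k$ such that $t_i\subsetneq t_k$ implies $i\le\pi(k)$. Given $\Y$, let $\Pi_0$ be the identity and put
\[
\Pi_k=\cP_k\Pi_{k-1},\qquad \Hr(\Y)=\Pi_q\Y.
\]
Here $\bP_k$ projects onto the $r_{t_k}$ leading left singular vectors of $(\Pi_{\pi(k)}\Y)^{t_k}$. Ties are broken arbitrarily. Vectors with singular value zero are omitted, which does not change the output. By induction each $\Pi_k$, $k\geq1$, is admissible, because $\cP_i$ fixes $\Pi_{\pi(k)}\Y$ whenever $t_i\subsetneq t_k$.

The choice $\pi\equiv0$ is the truncated HOSVD \cite{DDV}. The choice $\pi(k)=k-1$ gives its sequential version and the TT-SVD \cite{Os}. Working level by level gives the leaves-to-root HT truncation \cite{Gr}. The root-to-leaves truncation is not covered.

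\section{Analysis of iterative hard thresholding}\label{sec:conv}

As in \cite{RSS}, the TRIP constant $\delta_\rr$ is the least $\delta$ such that $\big|\|\A\Z\|^2-\|\Z\|^2\big|\le\delta\|\Z\|^2$ for all $\Z$ of rank at most $\rr$. The error of a gradient step is described by
\[
\Delta(\Z,\e)=\A^*(\A\Z+\e)-\Z .
\]
This tensor is large, typically of norm $\sqrt{N/m}\,\|\Z\|$. The TRIP says that it is almost orthogonal to low rank tensors. We need to know in addition that its energy is spread evenly.

\begin{definition}[Equipartition]
For a subspace $\cE\subset\R^m$, let $\theta_\rr(\cE)$ be the least $\theta$ such that
\[
\Big|\,\|\Pi\Delta(\Z,\e)\|^2-\frac{\tr\Pi}{N}\|\Delta(\Z,\e)\|^2\Big|\le\theta\big(\|\Z\|^2+\|\e\|^2\big)
\]
for all admissible $\Pi$, all $\Z$ of rank at most $2\rr$ and all $\e\in\cE$. We write $\theta_\rr=\theta_\rr(\{0\})$.
\end{definition}

\begin{theorem}\label{thm:conv}
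Let $a\in(0,1)$ and $\delta=a/(16\sqrt d)$, and suppose that
\[
\delta_{4\rr}\le\delta,\qquad\theta_\rr\le\delta^2 .
\]
Let $\X$ and $\X^0$ have rank at most $\rr$, and let $\y=\A(\X)+\e$. For any step sizes with $|\mu_j-1|\le2\delta$, the iterates \eqref{tiht} satisfy
\begin{equation}\label{rate}
\|\X^j-\X\|\le a^j\|\X^0-\X\|+\frac{b}{1-a}\|\e\|,\qquad b=16\sqrt d\,\Big(3+\frac{\theta_\rr(\R\e)}{\delta}\Big).
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Both algorithms of \cite{RSS} are included. Classical TIHT has $\mu_j=1$. Normalized TIHT has $\mu_j=\|\W\|^2/\|\A\W\|^2$ for a certain $\W$ of rank at most $\rr$ (put $\mu_j=1$ if $\W=0$), so the TRIP gives $|\mu_j-1|\le2\delta$.
\item[(b)] No singular value of $\X$ enters. In particular, $\rr$ may overestimate the rank.
\item[(c)] Isotropic noise essentially shifts the Gram matrix of an unfolding by a multiple of the identity. This is the known source of the exponent $d/2$ for spectral methods, see e.g.\ \cite{ZX}. Equipartition is a version of this effect that holds uniformly in the residual $\Z$, and so can be used at every iteration.
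\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix $j$ and write $\Z=\X-\X^j$, $\mu=\mu_j\le1.1$, $\Delta=\Delta(\Z,\e)$ and $K=\theta_\rr(\R\e)$. Then
\[
\Y^j=\X+\E,\qquad\E=\mu\Delta+(\mu-1)\Z .
\]
Put $\omega=\delta\|\Z\|+(3+K/\delta)\|\e\|$. It suffices to show that $\|\X^{j+1}-\X\|\le16\sqrt d\,\omega$, since the right side equals $a\|\Z\|+b\|\e\|$.

\emph{Step 1: two bounds on $\E$.} Let $\W$ have rank at most $2\rr$. The TRIP on the span of $\Z$ and $\W$ gives $|\ip{\Delta,\W}|\le(\delta\|\Z\|+2\|\e\|)\|\W\|\le\omega\|\W\|$. Since $|\mu-1|\|\Z\|\le2\omega$,
\begin{equation}\label{first}
|\ip{\E,\W}|\le4\omega\|\W\| .
\end{equation}
Now let $\Pi$ be admissible. The expression in the definition of equipartition is a quadratic form on $\R\Z\times\R\e$, of norm at most $K$. Its restriction to $\R\Z\times\{0\}$ has norm at most $\delta^2$. Hence
\[
\Big|\|\Pi\Delta\|^2-\frac{\tr\Pi}N\|\Delta\|^2\Big|\le\delta^2\|\Z\|^2+2K\|\Z\|\|\e\|+K\|\e\|^2\le\omega^2 .
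\]
We have $\|\Pi\E\|^2=\mu^2\|\Pi\Delta\|^2+2\mu(\mu-1)\ip{\Delta,\Pi\Z}+(\mu-1)^2\|\Pi\Z\|^2$. By Lemma~\ref{lem:param}(c), $\Pi\Z$ has rank at most $2\rr$, so the middle term has modulus at most $4.4\,\omega^2$. The last term lies in $[0,4\omega^2]$. Therefore, for admissible $\Pi',\Pi''$ with $\tr\Pi'\le\tr\Pi''$,
\begin{equation}\label{second}
\|\Pi'\E\|^2-\|\Pi''\E\|^2\le(2.42+8.8+4)\,\omega^2\le16\,\omega^2 .
\end{equation}

\emph{Step 2: one SVD loses little of $\X$.} Let $\bP_k,\Pi_k$ be the projections computed from $\Y^j$. Fix $k$, and put $t=t_k$ and $\Pi=\Pi_{\pi(k)}$. Let $\bQ$ project onto the column space of $(\Pi\X)^t$, which has dimension at most $r_t$ by Lemma~\ref{lem:param}(c). If $\rank\bQ<\rank\bP_k$, enlarge the range of $\bQ$ by vectors from the range of $\bP_k$ until the ranks agree.

The ranges of $\cP_k$ and $\cQ$ lie in that of $\cP_i$ whenever $t_i\subsetneq t$. So $\Pi'=\cP_k\Pi$ and $\Pi''=\cQ\Pi$ are admissible. Their traces are the same multiple of $\rank\bP_k$ and of $\rank\bQ$, respectively, and thus $\tr\Pi'\le\tr\Pi''$. Moreover $\Pi''\X=\Pi\X$. The tensor
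\[
\bR_k=(\Pi-\Pi')\X=(\Pi''-\Pi')\X
\]
has rank at most $2\rr$, and $\ip{\X,\bR_k}=\|\bR_k\|^2$ because $\Pi-\Pi'$ is a projection. The optimality of the leading singular vectors, together with \eqref{first} and \eqref{second}, yields
\begin{align*}
0\le\|\Pi'\Y^j\|^2-\|\Pi''\Y^j\|^2&=-\|\bR_k\|^2-2\ip{\E,\bR_k}+\|\Pi'\E\|^2-\|\Pi''\E\|^2\\
&\le-\|\bR_k\|^2+8\omega\|\bR_k\|+16\omega^2 .
\end{align*}
Hence $\|\bR_k\|\le(4+\sqrt{32})\,\omega\le10\,\omega$.

\emph{Step 3: summation.} The decomposition
\[
\X^{j+1}-\X=\Pi_q\E-\sum_{k=1}^q(\Pi_{k-1}-\Pi_k)\X
\]
is orthogonal, and $(\Pi_{k-1}-\Pi_k)\X=\Pi_{k-1}\bR_k$. The tensor $\Pi_q\E$ has rank at most $\rr$, so \eqref{first} with $\W=\Pi_q\E$ gives $\|\Pi_q\E\|\le4\omega$. Thus $\|\X^{j+1}-\X\|^2\le(16+100q)\,\omega^2\le256\,d\,\omega^2$.
\end{proof}

\section{Equipartition for subgaussian measurements}\label{sec:sub}

We call $\A$ an \emph{$L$-subgaussian map} if $(\A\Z)_i=m^{-1/2}\ip{\mb A_i,\Z}$, where the entries $\xi$ of $\mb A_1,\dots,\mb A_m$ are independent, have mean zero and variance one, and satisfy $\mathbb Ee^{x\xi}\le e^{L^2x^2/2}$ for all $x\in\R$. The map is \emph{Gaussian} if they are standard normal. In this section $C$ denotes constants depending only on $L$, and $D=D(4\rr)$.

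\begin{theorem}\label{thm:sub}
Let $\A$ be an $L$-subgaussian map, $\cE\subset\R^m$ a fixed subspace, and $\varepsilon\in(0,1)$. Suppose that $u=D\log d+\dim\cE+\log(1/\varepsilon)\le2m$. Then, with probability at least $1-\varepsilon$,
\[
\delta_{4\rr}\le C\sqrt{\frac um},\qquad\theta_\rr(\cE)\le C\,\frac{\sqrt{(\rho+m)u}}{m}.
\]
\end{theorem}

The first estimate is essentially \cite[Theorem 2]{RSS}. The second one gives our recovery guarantee.

\begin{corollary}\label{cor}
Let $a,\varepsilon\in(0,1)$, $u_0=D\log d+\log(2/\varepsilon)$, and fix $\e_0\in\R^m$. Let $\A$ be an $L$-subgaussian map with
\[
m\ge C\big(a^{-2}d\sqrt{\rho u_0}+a^{-4}d^2u_0\big).
\]
With probability at least $1-\varepsilon$, classical and normalized TIHT satisfy \eqref{rate} simultaneously for all $\X,\X^0$ of rank at most $\rr$ and all $\e\in\R^m$. Here $b\le64\sqrt d$ if $\e\in\R\e_0$, and $b\le Ca^{-1}d\sqrt{1+\rho/m}$ for arbitrary $\e$.
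\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sub} with $\varepsilon/2$ to $\R\e_0$ and to $\R^m$. This gives $\theta_\rr\le\theta_\rr(\R\e_0)\le\delta^2$, $\delta_{4\rr}\le\delta$ and $\theta_\rr(\R^m)\le C\sqrt{1+\rho/m}$. Now use Theorem~\ref{thm:conv}.
\end{proof}

Thus noise that is independent of $\A$ costs a factor of order $\sqrt d$, while our bound for adversarial noise depends on the dimension. The bounds in the introduction follow by inserting the values of $\rho$ and $D$.

The proof of Theorem~\ref{thm:sub} uses nets for the individual factors, as in \cite{CP,RSS}. Multilinearity lets us take coarse nets, so that no factor $\log n$ is lost.

\begin{lemma}\label{lem:net}
Consider $K$ normed spaces of total dimension $M$. The product of their unit balls contains a set of at most $(1+4K)^M$ points on which the modulus of every $K$-linear form reaches at least half of its supremum over that product.
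\end{lemma}

\begin{proof}
By comparing volumes, a unit ball of dimension $k$ has a $1/(2K)$-net of at most $(1+4K)^k$ points. Replace the arguments of a maximizer by net points, one at a time. Each replacement changes the value by at most $1/(2K)$ times the supremum.
\end{proof}

We quote two inequalities. The Hanson--Wright inequality \cite{RV} states that if $\bxi$ has independent entries as above and $\M$ is a fixed square matrix, then with probability at least $1-2e^{-v}$,
\begin{equation}\label{HW}
|\bxi^T\M\bxi-\tr\M|\le C\big(\|\M\|\sqrt v+\|\M\|_{\op}\,v\big).
\end{equation}
The decoupling inequality \cite[Theorem 1]{dM} states that if $(\bxi_i)$ is a finite independent sequence, $(\bxi_i')$ is an independent copy, and $f$ is measurable, then for an absolute constant $c_1$ and all $x>0$,
\begin{equation}\label{dec}
\mathbb P\Big(\Big|\sum_{i\ne k}f(\bxi_i,\bxi_k)\Big|\ge x\Big)\le c_1\,\mathbb P\Big(c_1\Big|\sum_{i\ne k}f(\bxi_i,\bxi_k')\Big|\ge x\Big).
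\end{equation}

Below, $1\le v\le C_0m$ for an absolute constant $C_0$, on which $C$ may depend. Fix $\Z,\W,\e$. Apply \eqref{HW} to $\M=m^{-1}\I_m\otimes\Z\W^T$, with $\Z,\W$ viewed as vectors, and the subgaussian tail bound to $\ip{\e,\A\W}$. With probability at least $1-4e^{-v}$ we get
\begin{equation}\label{lin}
|\ip{\Delta(\Z,\e),\W}|\le C\sqrt{v/m}\,\big(\|\Z\|+\|\e\|\big)\|\W\| .
\end{equation}
The case $\Z=\W$, $\e=0$ shows that $\|\A\W\|\le C\|\W\|$ with the same probability.

\begin{lemma}\label{lem:point}
Fix $\Z$ and $\e$ of norm at most one, and a symmetric operator $\B$ on $\R^N$ with $\tr\B=0$, $\|\B\|_{\op}\le1$ and $\|\B\|^2\le\rho$. Let $1+\log\rho\le v\le C_0m$ and $\Delta=\Delta(\Z,\e)$. Then
\[
|\ip{\Delta,\B\Delta}|\le C\sqrt{(\rho+m)v}\,/\,m
\]
with probability at least $1-c_2e^{-v}$, where $c_2$ is absolute and does not depend on $C_0$.
\end{lemma}

\begin{proof}
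Each estimate below fails with probability at most an absolute multiple of $e^{-v}$. Put $\tau=\sqrt{(\rho+m)v}\geq1$ and write
\[
m\Delta=\sum_{i=1}^m\bxi_i,\qquad\bxi_i=w_i\mb A_i-\Z,\qquad w_i=\ip{\mb A_i,\Z}+\sqrt m\,e_i .
\]
The $\bxi_i$ are independent. Primes refer to an independent copy $\A'$ of $\A$.

We begin with the diagonal terms. We have $\rho\log m\le\rho\log\rho+m\le\tau^2$ and $v+\log m\le C\tau$. So \eqref{HW} with parameter $v+\log m$ gives
\[
\max_i|\ip{\mb A_i,\B\mb A_i}|\le C\tau,\qquad\max_i|\ip{\mb A_i,\B\mb A_i'}|\le C\tau .
\]
For the second bound, \eqref{HW} is applied to the vector $(\mb A_i,\mb A_i')$. Next, $\sum_iw_i^2=m\|\A\Z+\e\|^2\le Cm$ and $\sum_i\ip{\mb A_i,\B\Z}^2=m\|\A\B\Z\|^2\le Cm$, and likewise for the copy. Expanding and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{diag}
\Big|\sum_i\ip{\bxi_i,\B\bxi_i}\Big|+\Big|\sum_i\ip{\bxi_i,\B\bxi_i'}\Big|\le Cm\tau .
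\end{equation}

We turn to the decoupled sum. For a fixed unit vector $\x\in\R^m$, the entries of $\sqrt m\,\A'^*\x$ are independent and $L$-subgaussian with variance one. Apply \eqref{HW} with $\M=\B^2$ and parameter $v+2m$ to all $\x$ in a $\frac12$-net of the sphere with at most $5^m$ points. This gives $\|\B\A'^*\|_{\op}^2\le C(\rho+m)/m$. Hence
\[
\|\B\Delta'\|\le\|\B\A'^*\|_{\op}\|\A'\Z+\e\|+1\le C\sqrt{(\rho+m)/m}.
\]
Conditionally on $\A'$, inequality \eqref{lin} with $\W=\B\Delta'$ yields
\[
\Big|\sum_{i,k}\ip{\bxi_i,\B\bxi_k'}\Big|=m^2|\ip{\Delta,\B\Delta'}|\le Cm\tau .
\]
By \eqref{diag} the same bound holds for the sum over $i\ne k$, and by \eqref{dec} it holds for $\sum_{i\ne k}\ip{\bxi_i,\B\bxi_k}$. Adding the diagonal gives $m^2|\ip{\Delta,\B\Delta}|\le Cm\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Fix one of the at most $2^q$ families $S$. Let $\V,\V'$ be as in Lemma~\ref{lem:param}(b), with separate components. The operator
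\[
\B=\tfrac14\big(\V\V'^T+\V'\V^T\big)-\frac{\tr(\V\V'^T)}{2N}\,\I
\]
satisfies the hypotheses of Lemma~\ref{lem:point}. If $\V=\V'$ represents $\Pi$, then $2\B=\Pi-(\tr\Pi/N)\I$.

Parametrize tensors $\Z,\Z'$ of rank at most $2\rr$ by Lemma~\ref{lem:param}(a), and let $\e,\e'$ range over the unit ball of $\cE$. Since $\Delta$ is linear, it suffices to bound the four expressions
\[
\ip{\Delta(w),\B\Delta(w')},\qquad w\in\{(\Z,0),(0,\e)\},\quad w'\in\{(\Z',0),(0,\e')\}.
\]
Each is multilinear in at most two vectors from $\cE$ and at most $8d$ components, the latter of total dimension at most $4D$. Apply Lemma~\ref{lem:net} first to the vectors and then to the components. At the cost of a factor $4$, we need only consider $9^{2\dim\cE}(1+32d)^{4D}$ fixed points.

At each point the expression equals $g(\frac{w+w'}2)-g(\frac{w-w'}2)$, where $g(w)=\ip{\Delta(w),\B\Delta(w)}$. Use Lemma~\ref{lem:point} with $v=C_0u/2$. If $C_0$ is a large absolute constant, then $v\ge1+\log\rho$ and the total failure probability is at most $\varepsilon/2$. This bounds $\theta_\rr(\cE)$.

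The bound on $\delta_{4\rr}$ follows in the same way from Lemma~\ref{lem:net} and \eqref{lin}, applied to $\ip{\Delta(\Z,0),\Z'}$ with $\Z,\Z'$ of rank at most $4\rr$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

In the remaining two sections $d\ge3$, $n_i=n$, $\rr=(r,\dots,r)$, and $\Hr$ is the truncated HOSVD. If $r^{d-1}\le n$, Corollary~\ref{cor} asks for $O(rn^{d/2})$ measurements. This cannot be improved.

\begin{theorem}\label{thm:lower}
There are $c_d,C_d>0$, depending only on $d$, with the following property. Let $r^{d-1}\le n$, and let $\A$ be a Gaussian map with
\[
C_d\,nr\le m\le c_d\,rn^{d/2}.
\]
There is a nonrandom tensor $\X$ of rank at most $\rr$ and norm one such that, with probability at least $1-C_de^{-c_dn}$, the iterates \eqref{tiht} with $\y=\A(\X)$, $\X^0=0$ and any step sizes $\mu_j\in[\frac12,\frac32]$ satisfy
\[
\|\X^j\|\le\tfrac14\quad\text{for all }j .
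\]
\end{theorem}

\begin{remark}\label{rem:lower}
\begin{itemize}
\item[(a)] On the same event $\delta_{4\rr}\le1/48$. So normalized TIHT is covered, and the TRIP hypothesis of \cite[Theorem 1]{RSS} holds with $a=1/2$. Consequently it is \eqref{cond} that fails in this range.
\item[(b)] If the constants are allowed to depend on $r$, the proof applies to every fixed unit tensor of rank at most $\rr$, by rotation invariance. The case $j=1$ then shows that $\Hr(\A^*\y)$ is far from $\X$ when $n\ll m\ll n^{d/2}$. The bound $O(nr^2+r^{d+1})$ stated in the preprint \cite{CMWX} is for a local method started at this point, and for that reason we have not used it as a benchmark.
\end{itemize}
\end{remark}

The proof shows that a small ball around zero is invariant. If $\|\X^j\|\le\eta$, equipartition forces the subspaces chosen by $\Hr$ to be nearly optimal for one fixed noise tensor. Each of them then captures only a fraction $O(\eta)$ of the corresponding subspace of $\X$. Three modes together retain a part of $\X$ of norm $O(\eta^{3/2})$, which is less than $\eta$. We need two lemmas.

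\begin{lemma}\label{lem:overlap}
Let $\eta\in(0,\frac14]$, $n\ge n_0(d,\eta)$, $r\le\sqrt n$ and $p=n^{d-1}$. Let $\G\in\R^{n\times p}$ be standard Gaussian and $\bQ$ a fixed projection of rank $r$ on $\R^n$. With probability at least $1-2e^{-\eta^2n/8}$, every projection $\bP$ of rank $r$ satisfies
\[
\tr(\bP\bQ)\le8\eta r+2n^{-d/2}\Big(\sum_{i\le r}\sigma_i(\G)^2-\|\bP\G\|^2\Big).
\]
\end{lemma}

\begin{proof}
Put $h(\x)=\frac12\sqrt n\,\|\bQ\x\|^2$ and $\lambda=\sqrt p+(1+\eta)\sqrt n$. Let $\mb g\in\R^n$ and $\mb g'\in\R^p$ be independent standard Gaussian vectors. On pairs of unit vectors, the Gaussian processes
\[
\x^T\G\x'+h(\x)\qquad\text{and}\qquad\ip{\mb g,\x}+\ip{\mb g',\x'}+h(\x)
\]
have equal means, and the increments of the first have no larger variance. By the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}, the expected supremum of the first is at most that of the second. With $s=\|\bQ\x\|^2$ and $\sqrt{1-s}\le1-s/2$ we find
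\[
\ip{\mb g,\x}+h(\x)\le\|\bQ\mb g\|+(1-\tfrac s2)\|\mb g\|+\tfrac s2\sqrt n\le\|\bQ\mb g\|+\max\{\|\mb g\|,\sqrt n\}.
\]
Thus $\mathbb E\sup_\x(\|\G^T\x\|+h(\x))\le\sqrt p+\sqrt n+\sqrt r+1$, which is at most $\lambda-\frac\eta2\sqrt n$ for large $n$. The supremum is a $1$-Lipschitz function of $\G$. By Gaussian concentration, with probability at least $1-e^{-\eta^2n/8}$ we have $\|\G^T\x\|\le\lambda-h(\x)$ for all unit $\x$. Summing $\|\G^T\x\|^2\le\lambda(\lambda-h(\x))$ over an orthonormal basis of the range of $\bP$ gives
\begin{equation}\label{upperPG}
\|\bP\G\|^2\le r\lambda^2-\tfrac12\lambda\sqrt n\,\tr(\bP\bQ).
\end{equation}

By \cite{BY}, as $n\to\infty$ with $n/p\to0$, the empirical spectral distribution of $(\G\G^T-p\I)/(2\sqrt{np})$ converges almost surely to the semicircle law on $[-1,1]$. Since $r\le\sqrt n$, the median of $\sigma_r(\G)$ is therefore at least $\sqrt p+(1-\frac\eta2)\sqrt n$ for large $n$. Gaussian concentration gives $\sigma_r(\G)\ge\lambda-2\eta\sqrt n$ with probability at least $1-e^{-\eta^2n/8}$. In that case $\sum_{i\le r}\sigma_i(\G)^2\ge r\lambda^2-4\eta r\lambda\sqrt n$. Subtract \eqref{upperPG} and use $\lambda\sqrt n\ge n^{d/2}$.
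\end{proof}

\begin{lemma}\label{lem:core}
There is an absolute constant $C_*$ such that for $s\in(0,1)$ and $r\ge s^{-2}$, some $\Ga\in\R^{r\times r\times r}$ of norm one satisfies
\[
\ip{\Ga,(\M_1\otimes\M_2\otimes\M_3)\Ga}\le C_*^2s^3\quad\text{whenever }0\preceq\M_i\preceq\I\text{ and }\tr\M_i\le sr .
\]
\end{lemma}

\begin{proof}
Let $k=\lceil sr\rceil\le2sr$. Each $\M_i$ is a convex combination of projections of rank at most $k$. So the left side is at most $\sup_\W\ip{\Ga,\W}^2$, taken over unit tensors of HOSVD rank at most $(k,k,k)$. For a standard Gaussian tensor $\Ga_0$, Lemmas~\ref{lem:param}(a) and~\ref{lem:net} bound this supremum by $C(k^3+3kr)\le14Cs^3r^3$ with probability at least $0.9$. By Chebyshev's inequality, $\|\Ga_0\|^2\ge r^3/4$ with probability at least $1/2$. Normalize a realization with both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
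The constants $K_1,K_2,K$ below depend only on $d$. The parameter $\eta\in(0,\frac14]$ will be given one of two values that depend only on $d$. After that we take $c_d$ small and $C_d$ large. The assumption on $m$ then forces $n\ge n_0(d,\eta)$, and $\Lambda=rn^{d/2}/m\ge1/\eta$. Let $\X$ be a fixed unit tensor supported on $[r]^d$, let $\bQ$ project onto the first $r$ coordinates of $\R^n$, and write $\Delta(\Z)=\Delta(\Z,0)$.

\emph{Step 1: the good event.} We have $D(4\rr)\le(4d+4^d)nr$ and $m\le\rho$. So Theorem~\ref{thm:sub} with $\varepsilon=e^{-n}$ gives
\[
\delta_{4\rr}\le\eta/12,\qquad\theta_\rr\le K_1\Lambda .
\]
The restriction of $\A$ to $\X^\perp$ is independent of $\A\X$. Hence the part of $\A^*\A\X$ in $\X^\perp$ is $\nu=\|\A\X\|/\sqrt m$ times a standard Gaussian element of $\X^\perp$. Adding to this element an independent standard normal multiple of $\X$, we obtain a standard Gaussian tensor $\G$ with
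\[
\nu\G=\Delta(\X)+\gamma\X,\qquad\gamma=1-\|\A\X\|^2+\nu\ip{\G,\X}.
\]
Assume that $|\ip{\G,\X}|\le\sqrt m/2$, so that $|\gamma|\le1$. Note also that $\nu^2\ge1/(2m)$. Assume finally that the conclusion of Lemma~\ref{lem:overlap} holds for $\G^{\{1\}},\G^{\{2\}},\G^{\{3\}}$. Together these events have the required probability.

\emph{Step 2: the selected subspaces.} Suppose that $\|\X^j\|\le\eta$. Put $\Z=\X-\X^j$ and $\mu=\mu_j$. Then
\[
\Y^j/\mu=\Delta(\Z)+\mb S,\qquad\mb S=\X+(1/\mu-1)\X^j,
\]
where $\Z$ and $\mb S$ have rank at most $2\rr$ and norm at most $2$. Fix a mode $k\le3$, and let $\bP$ be any projection of rank $r$ in this mode. Expanding the squares and using the TRIP gives
\[
\big|\|\cP\Y^j\|^2/\mu^2-\|\cP\Delta(\Z)\|^2\big|\le5,\qquad\big|\nu^2\|\cP\G\|^2-\|\cP\Delta(\X)\|^2\big|\le5 .
\]
The quadratic form $\W\mapsto\|\cP\Delta(\W)\|^2-\frac rn\|\Delta(\W)\|^2$ has norm at most $\theta_\rr$ on the span of $\X$ and $\X^j$. Its values at $\Z$ and $\X$ thus differ by at most $\theta_\rr\|\X-\Z\|\|\X+\Z\|\le3\eta\theta_\rr$. Consequently $\|\cP\Y^j\|^2/\mu^2-\nu^2\|\cP\G\|^2$ lies within $10+3\eta\theta_\rr\le(10+3K_1)\eta\Lambda$ of a number that does not depend on $\bP$.

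The projection $\bP_k$ chosen by the HOSVD maximizes $\|\cP\Y^j\|$. (If its rank is less than $r$, complete it to rank $r$; this does not change $\X^{j+1}$.) So it maximizes $\|\cP\G\|^2$ up to an error of
\[
2\nu^{-2}(10+3K_1)\eta\Lambda\le K_2\,\eta\,rn^{d/2},\qquad K_2=4(10+3K_1).
\]
With $K=8+2K_2$, Lemma~\ref{lem:overlap} yields
\begin{equation}\label{smalloverlap}
\tr(\bP_k\bQ)\le K\eta r,\qquad k=1,2,3 .
\end{equation}

\emph{Step 3: choice of $\eta$ and $\X$.} Let $\Pi=\cP_1\cdots\cP_d$. We arrange that \eqref{smalloverlap} implies $\|\Pi\X\|\le\eta/6$. Observe that $\|\Pi\X\|^2\le\ip{\X,\cP_1\cP_2\cP_3\X}$, and that in this inner product each $\bP_k$ may be replaced by $\M_k=\bQ\bP_k\bQ$. Choose $\eta_1\le\frac14$ with $K\eta_1<1$ and $C_*(K\eta_1)^{3/2}\le\eta_1/6$, and put $r_0=(K\eta_1)^{-2}$.

If $r\ge r_0$, take $\eta=\eta_1$. Let $\X$ be the tensor $\Ga$ of Lemma~\ref{lem:core} for $s=K\eta$, padded with zeros and tensored with the first basis vector in each mode $k>3$. Then $\|\Pi\X\|\le C_*(K\eta)^{3/2}\le\eta/6$.

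If $r<r_0$, take $\eta\le\frac14$ with $(K\eta r_0)^{3/2}\le\eta/6$. Then any $\X$ as above will do, since $\|\M_k\|_{\op}\le\tr\M_k\le K\eta r_0$.

\emph{Step 4: induction.} We have $\X^{j+1}=(1-\mu)\Pi\X^j+\mu\Pi\X+\mu\Pi\Delta(\Z)$, and the TRIP gives $\|\Pi\Delta(\Z)\|\le\delta_{4\rr}\|\Z\|\le\eta/6$. Therefore $\|\X^{j+1}\|\le\frac\eta2+\frac\eta4+\frac\eta4=\eta$. As $\X^0=0$, the proof is complete.
\end{proof}

Theorem~\ref{thm:lower} concerns the truncated HOSVD with $r^{d-1}\le n$. We do not claim that Corollary~\ref{cor} is sharp for larger ranks or for the other truncations.

\section{Nested Gaussian measurements}\label{sec:nested}

The loss in Corollary~\ref{cor} comes from the $n^{d-1}$ columns of an unfolding. We now shorten the unfoldings before measuring them. Multiplying unfoldings by random matrices is the basis of Tucker sketching \cite{SGLTU}, and nested maps were used in \cite{BR} for matrices that are both sparse and of low rank. To get a uniform guarantee without losing a factor $r$, we use one sketch for each dyadic block of singular values.

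Let $\Sigma$ be the set of powers of two in $[1,2r]$. Put $\ell=|\Sigma|=\lfloor\log_2r\rfloor+2$ and $D_0=nr+r^d$. With $C_1$ and then $C_2$ sufficiently large in terms of $d$, set
\[
M_s=\lceil C_1\ell^2D_0/s\rceil,\qquad m_1=\lceil C_2\ell^3D_0\rceil,\qquad m_0=\lceil C_2\ell^{d+1}D_0\rceil .
\]
For $k\in[d]$ and $s\in\Sigma$, let $\Om_{k,s}\in\R^{n^{d-1}\times M_s}$ have independent $\mathcal N(0,1/M_s)$ entries, and let $\cS_{k,s}:\R^{n\times M_s}\to\R^{m_1}$ be a Gaussian map. Let $\A_0$ be a Gaussian map from tensors to $\R^{m_0}$. All of these are independent. The measurement map is
\begin{equation}\label{nestedmap}
\A(\X)=\Big(\A_0(\X),\ \big(\cS_{k,s}(\X^{\{k\}}\Om_{k,s})\big)_{k\in[d],\,s\in\Sigma}\Big).
\end{equation}

One iteration starts from the residual $\y-\A(\X^j)$, whose blocks we call $\mb w_0$ and $\mb w_{k,s}$.
\begin{enumerate}
\item For each $(k,s)$, start from $\F^0=0$, put $\widetilde\F^i=\F^i+\cS_{k,s}^*(\mb w_{k,s}-\cS_{k,s}\F^i)$, and let $\F^{i+1}$ be a best rank-$s$ approximation of $\widetilde\F^i$. Keep $\widetilde\F_{k,s}=\widetilde\F^{\ell}$.
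\item Let $\bP_k$ project onto the span of the $2r$ leading left singular vectors of all the $\widetilde\F_{k,s}$, $s\in\Sigma$, taking all singular vectors if there are fewer. Put $\Pi=\cP_1\cdots\cP_d$.
\item Set $\X^{j+1}=\Hr(\X^j+\Pi\A_0^*\mb w_0)$.
\end{enumerate}
Only matrix products and SVDs are needed, so an iteration takes time polynomial in $N$.

\begin{theorem}\label{thm:nested}
Let $1\le r\le n$. The map \eqref{nestedmap} takes $m\le C_d(nr+r^d)\log^{d+1}(2r)$ measurements. With probability at least $1-e^{-n}$, the following holds for all $\X,\X^0$ of rank at most $\rr$ and all $\e\in\R^m$. The iteration above, applied to $\y=\A(\X)+\e$, satisfies
\[
\|\X^j-\X\|\le2^{-j}\|\X^0-\X\|+56\sqrt d\,\|\e\|\quad\text{for all }j .
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The tensors of rank at most $\rr$ contain linear spaces of dimensions $r^d$ and $nr$. So every uniform recovery method needs $m\ge(nr+r^d)/2$.
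\item[(b)] We have $\mathbb E\|\A\X\|^2=(d\ell+1)\|\X\|^2$. Normalizing $\A$ multiplies the noise constant by $\sqrt{d\ell+1}$.
\item[(c)] The projection $\Pi$ plays the role of the head approximation of Hegde, Indyk and Schmidt \cite{HIS}. This route is considered in \cite[Remark 1(d)]{RSS}, where no useful head approximation was found. Here the measurement design supplies one.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
The number of measurements is $m_0+d\ell m_1$, and $4\le d+1$. Put $\delta=1/(140\,d\sqrt\ell)$. Let $\cW_{k,s}$ be the set of tensors $\W$ of rank at most $2\rr$ with $\|\W\|\le1$ and $\|\W^{\{k\}}\|_{\op}\le s^{-1/2}$. For a matrix $\F$ let
\[
\|\F\|_{(s)}=\Big(\sum_{i\le s}\sigma_i(\F)^2\Big)^{1/2}=\max\big\{\ip{\F,\F'}:\rank\F'\le s,\ \|\F'\|\le1\big\}.
\]

\emph{Step 1: the good event.} We claim that with probability at least $1-e^{-n}$ the following hold for all $k$ and $s$.
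\begin{itemize}
\item[(i)] $\big|\|\W^{\{k\}}\Om_{k,s}\|^2-\|\W\|^2\big|\le1/(2\ell)$ for all $\W\in\cW_{k,s}$.
\item[(ii)] $|\ip{\cS_{k,s}^*\cS_{k,s}\F-\F,\F'}|\le\delta$ whenever $\F'$ has rank at most $2s$ and norm at most one, and $\F$ is either of the same kind or equals $\W^{\{k\}}\Om_{k,s}$ with $\W\in\cW_{k,s}$.
\item[(iii)] The TRIP constant of $\A_0$ at rank $4\ell\rr$ is at most $\delta$.
\end{itemize}
The set $\cW_{k,s}$ is exactly the image of \eqref{param} at rank $2\rr$, when the leaf components have operator norm at most one and the core $\mb C$ lies in the unit ball of the norm $\max\{\|\mb C\|,\sqrt s\,\|\mb C^{\{k\}}\|_{\op}\}$. For fixed $\W,\W'\in\cW_{k,s}$, the inner product $\ip{\W^{\{k\}}\Om_{k,s},\W'^{\{k\}}\Om_{k,s}}$ is a quadratic form in standard normal variables. Its matrix is $\M=M_s^{-1}\I_{M_s}\otimes(\W^{\{k\}})^T\W'^{\{k\}}$, and
\[
\tr\M=\ip{\W,\W'},\qquad\|\M\|\le(sM_s)^{-1/2},\qquad\|\M\|_{\op}\le(sM_s)^{-1}.
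\]
As $sM_s\ge C_1\ell^2D_0$, Lemma~\ref{lem:net} and \eqref{HW} with $v=C_dD_0$ give (i).

Condition on the $\Om_{k,s}$ and assume (i), so that $\|\W^{\{k\}}\Om_{k,s}\|\le2$ on $\cW_{k,s}$. Write a matrix of rank at most $2s$ and norm at most one as $\U\V^T$, where $\U,\V$ have $2s$ columns, $\|\U\|_{\op}\le1$ and $\|\V\|\le1$. The forms in (ii) become multilinear in at most $d+3$ variables, of total dimension at most $D(2\rr)+4s(n+M_s)\le C_d\ell^2D_0$. So Lemma~\ref{lem:net} and \eqref{lin} give (ii) once $m_1\ge C_d\delta^{-2}\ell^2D_0$. In the same way they give (iii), since $D(4\ell\rr)\le C_d\ell^dD_0$. With large enough constants, the $2d\ell+1$ failure probabilities sum to at most $e^{-n}$.

\emph{Step 2: the inner iteration.} Let $\Z=\X-\X^j$ and $z=\|\Z\|$. Fix $(k,s)$ and put $\F=\Z^{\{k\}}\Om_{k,s}$, so that $\mb w_{k,s}=\cS_{k,s}\F+\e_{k,s}$. Split the SVD of $\Z^{\{k\}}$ after $s$ terms. Both parts are mode-$k$ projections of $\Z$ and so have rank at most $2\rr$. The first lies in $\sqrt s\,z\,\cW_{k,s}$ and the second in $z\,\cW_{k,s}$. By (i),
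\[
\F=\F_a+\F_b,\qquad\rank\F_a\le s,\qquad\|\F_a\|\le2\sqrt s\,z,\qquad\|\F_b\|\le2z .
\]
Let $x_i=\|\F_a-\F^i\|$. Since $\widetilde\F^i-\F=(\cS_{k,s}^*\cS_{k,s}-\I)(\F_a-\F^i+\F_b)+\cS_{k,s}^*\e_{k,s}$, property (ii) gives
\begin{equation}\label{inner}
\|\widetilde\F^i-\F\|_{(2s)}\le\delta(x_i+z)+2\|\e_{k,s}\| .
\end{equation}
Expanding $\|\F^{i+1}-\widetilde\F^i\|^2\le\|\F_a-\widetilde\F^i\|^2$ shows that $x_{i+1}^2\le2\ip{\widetilde\F^i-\F_a,\F^{i+1}-\F_a}$. Hence
\[
x_{i+1}\le2\|\widetilde\F^i-\F_a\|_{(2s)}\le\tfrac12x_i+5z+4\|\e_{k,s}\| .
\]
As $x_0\le2\sqrt s\,z\le2^\ell z$, we get $x_\ell\le11z+8\|\e_{k,s}\|$. Now \eqref{inner} yields
\[
\|\widetilde\F_{k,s}-\F\|_{(s)}\le\gamma_{k,s}:=12\delta z+4\|\e_{k,s}\| .
\]
Because $\rank\F\le2r$, Weyl's inequality gives $\sigma_{2r+i}(\widetilde\F_{k,s})\le\sigma_i(\widetilde\F_{k,s}-\F)$. So $\|(\I-\bP_k)\widetilde\F_{k,s}\|_{(s)}\le\gamma_{k,s}$, and therefore
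\begin{equation}\label{missed}
\|(\I-\bP_k)\Z^{\{k\}}\Om_{k,s}\|_{(s)}\le2\gamma_{k,s}.
\end{equation}

\emph{Step 3: $\Pi$ captures $\Z$.} Fix $k$ and let $\bR=\Z-\cP_k\Z$. For $s\in\Sigma$, let $\bR_s$ collect the terms with indices $s\le i<2s$ in the SVD of $\bR^{\{k\}}$. Then $\|\bR\|^2=\sum_s\|\bR_s\|^2$ and $\bR_s\in\|\bR\|\,\cW_{k,s}$. The matrix $\bR_s^{\{k\}}\Om_{k,s}$ arises from the one in \eqref{missed} by a projection of rank at most $s$, so its norm is at most $2\gamma_{k,s}$. By (i),
\[
\|\bR_s\|^2\le4\gamma_{k,s}^2+\|\bR\|^2/(2\ell).
\]
Summing over $s$ gives $\|\bR\|^2\le8\sum_s\gamma_{k,s}^2$. Since $\|\Z-\Pi\Z\|^2\le\sum_k\|\Z-\cP_k\Z\|^2$, we conclude that
\[
\|\Z-\Pi\Z\|\le34\,\delta\sqrt{d\ell}\,z+12\|\e\| .
\]

\emph{Step 4: contraction.} Let $\Y=\X^j+\Pi\A_0^*\mb w_0$. Then $\Y-\X=\Pi(\A_0^*\mb w_0-\Z)-(\Z-\Pi\Z)$. The range of $\Pi$ consists of tensors of rank at most $2\ell\rr$, so by (iii) the first term has norm at most $\delta z+2\|\e\|$. Hence $\|\Y-\X\|\le35\,\delta\sqrt{d\ell}\,z+14\|\e\|$. The truncated HOSVD is quasi-optimal, that is, $\|\Y-\Hr(\Y)\|\le\sqrt d\,\|\Y-\X\|$ for every $\X$ of rank at most $\rr$ \cite{DDV,Gr}. It follows that
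\[
\|\X^{j+1}-\X\|\le2\sqrt d\,\|\Y-\X\|\le\tfrac12\|\X^j-\X\|+28\sqrt d\,\|\e\| .
\]
Induction on $j$ finishes the proof.
\end{proof}

\end{document}
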